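\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Cont}{{\mathcal C}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Zz}{{\mathcal Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\tj}{{\tt t}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\veps}{\varepsilon}

\begin{document}
\title{Nash approximation with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

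\begin{abstract}
We extend the Efroymson--Shiota approximation of diffeomorphisms from Nash manifolds to singular sets, with no compactness assumption. Given coherent Nash sets $X,Y$ and $\nu\geq1$, there exists $\mu$ such that {\em every $\Cont^\mu$ semialgebraic diffeomorphism $X\to Y$ is a limit of Nash diffeomorphisms in Whitney's $\Cont^\nu$ semialgebraic topology}. Coherence cannot be dropped. The same statement holds for right equivalences between arbitrary Nash maps. We also prove a local-to-global theorem that is valid for every target space: {\em a map that is Nash in the charts of a finite, sufficiently differentiable, semialgebraic atlas becomes Nash after a global diffeomorphism close to the identity}. In particular, it is a limit of Nash maps with the same image. These results rest on a parametrization theorem, by which all sufficiently differentiable equivalences factor through a single Nash family.
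\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A Nash function on a connected manifold is determined by any of its germs, and the flow of a Nash vector field is seldom Nash. Partitions of unity and integration are therefore missing from the Nash category. The usual remedy is to carry out a construction with semialgebraic maps of finite differentiability class and to approximate the outcome by a Nash map. If the map has to respect a singular set, an arbitrary approximation no longer does, and the method has been available only for special singularities. The purpose of this article is to remove that restriction.

All Nash manifolds are affine, and $\Nn(M)$ is the ring of Nash functions on $M$. A map is $\Ss^\mu$ if it is semialgebraic and of class $\Cont^\mu$. In Whitney's {\em $\Ss^\nu$ topology} the derivatives of order at most $\nu$ are controlled by positive continuous semialgebraic functions \cite[\S II.1]{sh1}. On a closed semialgebraic subset of $M$, the $\Ss^\nu$ maps and the Nash maps are the restrictions of such maps defined on open semialgebraic neighborhoods, and they carry the quotient topology \cite[\S2.2]{cf}. A diffeomorphism between two such sets is a bijection that has the given class in both directions.

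A {\em Nash set} $X\subset M$ is the zero set of a Nash function, and $I(X)\subset\Nn(M)$ is its ideal. It is {\em coherent} if $I(X)$ generates at each point the ideal of the Nash germs that vanish on $X$. This is equivalent to the coherence of $X$ as a real analytic set \cite[\S2.B]{bfr}.

\subsection{State of the art}

\subsubsection*{Manifolds and corners}
Every $\Ss^\nu$ map between Nash manifolds is a limit of Nash maps, by work of Efroymson \cite{ef} and Shiota \cite[II.4.1]{sh1}. Hence $\Ss^1$ diffeomorphic Nash manifolds are Nash diffeomorphic. Carbone and Fernando \cite{cf} extend the approximation theorem to targets with corners. They also show that unrestricted approximation forces the target to be locally connected by analytic paths, which already excludes two crossing lines. For a general singular target, the problem is thus to find which maps can be approximated.

\subsubsection*{Monomial singularities}
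Baro, Fernando and Ruiz \cite[Thm.1.7]{bfr} approximate certain maps between Nash sets that are locally unions of coordinate subspaces. They deduce that $m$-dimensional Nash manifolds with divisorial corners that are $\Ss^\mu$ diffeomorphic for some $\mu>m^2$ are Nash diffeomorphic. Fichou and Shiota \cite[Thm.3.1(3)]{fs1} prove that $\Ss^2$ right equivalent Nash functions with only normal crossing singularities are Nash right equivalent. These are the closest predecessors of our results, and both depend on explicit local models.

\subsubsection*{Germs and compact manifolds}
For germs at a point, Artin's theorem \cite{ar} turns an equivalence to high order into a Nash equivalence. On a compact Nash manifold, analytic solutions of Nash equations are limits of Nash solutions \cite{crs}; see \cite{sh3} for an application to equivalence of maps. This fails without compactness: there are polynomials on $\R^8$ that are analytically right equivalent but not Nash right equivalent \cite[II.7.13]{sh2}.

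\subsubsection*{Linear equations}
Bierstone, Campesato and Milman \cite{bcm} obtain semialgebraic solutions of linear equations with arbitrary singularities, at the cost of a finite loss of differentiability. The equations that express an equivalence are not linear.

\subsection{Main results}
In the following statements $M$ and $N$ are arbitrary Nash manifolds and $\nu\geq1$ is an integer.

\begin{thm}[Nash sets]\label{thm1}
Let $X\subset M$ and $Y\subset N$ be coherent Nash sets. There exists $\mu\geq\nu$ such that, in the $\Ss^\nu$ topology:
\begin{itemize}
\item[\rm(i)] Every $\Ss^\mu$ diffeomorphism $M\to N$ that maps $X$ onto $Y$ is a limit of Nash diffeomorphisms that map $X$ onto $Y$.
\item[\rm(ii)] Every $\Ss^\mu$ diffeomorphism $X\to Y$ is a limit of Nash diffeomorphisms $X\to Y$.
\end{itemize}
\end{thm}

\begin{thm}[Nash maps]\label{thm2}
Let $g:M\to\R^q$ and $g':N\to\R^q$ be Nash maps. There exists $\mu\geq\nu$ such that every $\Ss^\mu$ diffeomorphism $\phi:M\to N$ with $g'\circ\phi=g$ is a limit, in the $\Ss^\nu$ topology, of Nash diffeomorphisms $\psi$ with $g'\circ\psi=g$.
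\end{thm}

These theorems express the uniqueness of Nash structures. The next one gives their existence.

\begin{thm}[Arbitrary target spaces]\label{thm3}
Let $g_i:N_i\to\R^q$, $1\leq i\leq s$, be Nash maps on Nash manifolds. There exists $\mu$ with the following property. Let $M$ be covered by open semialgebraic sets $U_1,\ldots,U_s$, and let $\phi:M\to\R^q$ satisfy $\phi|_{U_i}=g_i\circ\phi_i$ for some open $\Ss^\mu$ embeddings $\phi_i:U_i\to N_i$. Then there exist $\Ss^\nu$ diffeomorphisms $\gamma$ of $M$ such that $\phi\circ\gamma$ is Nash, with $\gamma$ and $\phi\circ\gamma$ arbitrarily close to $\id_M$ and $\phi$ in the $\Ss^\nu$ topology.

Consequently, for every set $T\supset\phi(M)$ the map $\phi$ is a limit of Nash maps $M\to T$.
\end{thm}

The three theorems are deduced from a statement about modules. We write $\Ff_x$ for the ring of formal power series at a point $x$ and $\mm_x$ for its maximal ideal. If $F\subset\Nn(N)^q$ is a submodule, $\psi^*F$ denotes the module generated by the compositions $f\circ\psi$ with $f\in F$.

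\begin{defn}
Let $E\subset\Nn(M)^q$ and $F\subset\Nn(N)^q$ be submodules. Let $\Theta_F$ be the module of the Nash vector fields $\xi$ on $N$ such that $\xi F\subset F$, and let $\Theta_F(y)\subset T_yN$ be the space of their values at $y$. A $\Cont^\mu$ map $\phi:U\to N$ on an open set $U\subset M$ is {\em transverse to $F$} if
$$
d_x\phi(T_xM)+\Theta_F(\phi(x))=T_{\phi(x)}N
$$
for each $x\in U$. It {\em induces $E$ to order $\mu$} if $\phi^*F$ and $E$ define the same submodule of $(\Ff_x/\mm_x^{\mu+1})^q$ for each $x\in U$.
\end{defn}

A submersion is transverse to every $F$. The main examples of modules are ideals and the module $[g]$ generated by $(1,g)$, where $g$ is a Nash map. Observe that $\psi^*[g']=[g]$ means $g'\circ\psi=g$. Direct sums impose several conditions at once.

\begin{thm}[Nash parametrization]\label{thm4}
Let $E\subset\Nn(M)^q$ and $F\subset\Nn(N)^q$ be submodules. There exist $\mu\geq\nu$, an open semialgebraic set $W\subset M\times\R^r$ and a Nash map $\Psi:W\to N$ with $\Psi^*F=E\Nn(W)$ that have the following property. Every $\Cont^\mu$ map $\phi:U\to N$ that is transverse to $F$ and induces $E$ to order $\mu$ can be written as
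$$
\phi(x)=\Psi(x,\sigma(x))
$$
for some $\Cont^\nu$ map $\sigma:U\to\R^r$. If $\phi$ is semialgebraic, $\sigma$ can be chosen semialgebraic, and $\phi$ is a limit in the $\Ss^\nu$ topology of Nash maps $\psi:U\to N$ with $\psi^*F=E\Nn(U)$.
\end{thm}

\subsection{Applications and limits of the results}

Together with Theorem \ref{thm1}, the following corollary extends to singular sets the existence and uniqueness of Nash structures on differentiable semialgebraic manifolds \cite{sh1}.

\begin{cor}[Nash models]\label{cor1}
Let $Y_i\subset N_i$, $1\leq i\leq s$, be coherent Nash sets. There exists $\mu$ with the following property. Let $M$ be covered by open semialgebraic sets $U_i$, and let $X\subset M$ satisfy $X\cap U_i=\phi_i^{-1}(Y_i)$ for some open $\Ss^\mu$ embeddings $\phi_i:U_i\to N_i$. Then there exist $\Ss^\nu$ diffeomorphisms $\gamma$ of $M$, arbitrarily close to the identity, such that $\gamma^{-1}(X)$ is a coherent Nash set.
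\end{cor}

\begin{cor}[Inequalities]\label{cor2}
Let $g_j\in\Nn(M)$ and $g_j'\in\Nn(N)$ for $1\leq j\leq q$. There exists $\mu$ with the following property. Let $\phi:M\to N$ be an $\Ss^\mu$ diffeomorphism such that each $g_j'\circ\phi$ is the product of $g_j$ and an $\Ss^\mu$ unit. Then $\phi$ is a limit in the $\Ss^\nu$ topology of Nash diffeomorphisms $\psi$ such that $\psi^{-1}(T)=\phi^{-1}(T)$ for every set $T$ described by sign conditions on the $g_j'$.
\end{cor}

Examples in Section \ref{s7} show that neither coherence nor transversality can be omitted, and that $\mu$ cannot be bounded in terms of $\nu$ and the dimension. Our $\mu$ is not explicit, so we do not recover the numerical bounds of \cite{bfr,fs1}. Nor do we characterize the targets for which all maps can be approximated, as asked in \cite{cf}.

\subsection*{Structure of the article}
Section \ref{s2} collects preliminaries. Section \ref{s3} linearizes the equation $\psi^*F=E$, and Section \ref{s4} constructs and glues Nash families of solutions. Section \ref{s5} describes the jets of solutions along a stratum. The main results are proved in Section \ref{s6} and the corollaries in Section \ref{s7}.

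Several ideas are borrowed. Theorem \ref{thm4} is modelled on P\l oski's local parametrization of formal solutions \cite{pl}. Lemma \ref{spray} is a Nash version of Gromov's sprays \cite{gr} and of the bisubmersions of Androulidakis and Skandalis \cite{as}. Lemma \ref{jets} is related to the smoothness of isosingular loci \cite{hm}. The induction on strata with flat remainders follows the linear theory \cite{bm1,bcm}. Lemma \ref{pop}(ii) adapts Teissier's argument for nested approximation \cite{sp}; see \cite{fs2} for a version on compact sets.

\section{Preliminaries on Nash functions}\label{s2}

In this section $W$ is an open semialgebraic subset of a Euclidean space, $B:=\Nn(W)$, $J\subset B$ is an ideal with zero set $\Zz(J)$, and $\widehat B$ is the $J$-adic completion of $B$. A semialgebraic map is defined {\em near} a set if it is defined on an open semialgebraic neighborhood of it.

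\subsection{Known results}
We use the following facts.

(A) The ring $B$ is Noetherian, its maximal ideals are the points $p\in W$, and its completion at $p$ is $\Ff_p$ \cite[\S\S8.6--8.7]{bcr}. Hence $\widehat B$ is Noetherian, and its maximal ideals are the points of $\Zz(J)$, with the same completions. Membership in a submodule of $B^q$ or $\widehat B^q$ can be tested in these completions. Both rings are excellent by the Jacobian criterion \cite[Thm.102]{mat}.

(B) {\em Extension} (\cite{cs}, \cite[Thm.2.8]{fs1}). Let $T\subset B^q$ be a submodule and $W=W_0\cup W_1$ an open semialgebraic covering. If $\epsilon_i\in\Nn(W_i)^q$ satisfy $\epsilon_0-\epsilon_1\in T\Ff_p$ for each $p\in W_0\cap W_1$, there exists $\epsilon\in B^q$ with $\epsilon-\epsilon_i\in T\Nn(W_i)$ for $i=0,1$. In particular, Nash functions on a Nash subset of $W$ extend to $W$.

(C) {\em Artin--Mazur} \cite[Thm.8.4.4]{bcr}. Let $G$ be a Nash map on a connected Nash manifold $O$. There is a Nash diffeomorphism $\iota$ from $O$ onto an open subset of a real algebraic set such that $\iota^{-1}$ and $G\circ\iota^{-1}$ are restrictions of polynomial maps. We apply this separately on connected components.

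(D) {\em Popescu} (\cite{po}, \cite[Tags 07GC, 0AH5]{st}). A regular homomorphism of Noetherian rings is a filtered colimit of smooth ones. Consequently, a solution in $\widehat B$ of a polynomial system over $B$ is congruent, modulo any given power of $J$, to a solution in an \'etale $B$-algebra $B'$ with $B'/JB'=B/J$.

\subsection{Implicit functions and algebraization}

\begin{lem}\label{least}
Let $Z$ be a subset of a Nash manifold $M$, let $A\subset M\times\R^b$ and let $k\geq1$. Suppose that around each point $(z,0)$ with $z\in Z$ the set $A$ is the zero set of a $\Cont^{k+1}$ map $G(x,\lambda)$ such that $G(z,0)=0$ and $\partial_\lambda G(z,0)$ is onto. Then, for $x$ in a neighborhood of $Z$, the fiber $A_x$ has a unique point $\lambda(x)$ of least norm. The map $\lambda$ is $\Cont^k$, it is Nash if the maps $G$ are, and locally $\|\lambda(x)\|=O(\|G(x,0)\|)$. If $A$ is semialgebraic, the neighborhood and $\lambda$ can be chosen semialgebraic.
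\end{lem}
\begin{proof}
By the implicit function theorem, $A_x$ contains a point of norm $O(\|G(x,0)\|)$ for $x$ close to $z$. Thus points of least norm exist and tend to $0$ as $x\to z$. They satisfy Lagrange's equations $G=0$, $\lambda=(\partial_\lambda G)^{\top}\eta$ with $\eta$ small. The Jacobian of this system with respect to $(\lambda,\eta)$ is invertible at $(z,0,0)$, which gives uniqueness and regularity. Finally, the set of points around which a semialgebraic map is defined and $\Cont^k$ is semialgebraic. The same holds for Nash regularity by Tamm's theorem \cite{dm}.
\end{proof}

Let $G$ be a Nash map on an open semialgebraic set $O\subset\R^b$, let $z_0:W\to O$ be Nash and let $\widehat z\in z_0+J\widehat B^b$. We define $G(\widehat z)$ by Taylor's formula at $z_0$. This is compatible with formal composition at each point of $\Zz(J)$.

\begin{lem}\label{pop}
{\rm(i)} Let $G$ be Nash on an open semialgebraic set $O\subset W\times\R^b$ that contains the graph of $z_0\in B^b$. Let $\widehat z\in z_0+J\widehat B^b$ satisfy $G(\cdot,\widehat z)=0$. For each $l\geq1$ there is a Nash solution $z$ near $\Zz(J)$ with $z\equiv\widehat z\bmod J^l$.

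{\rm(ii)} For $i=0,1$ let $W_i\subset W$ and $\Bb_i\subset\R^{n_i}$ be open semialgebraic sets, and let $\Lambda_i:W_i\to\Bb_i$ and $G_i:\Bb_i\to\R^q$ be Nash. Put $B_i:=\Nn(W_i)$. Suppose that $G_i(\widehat\Lambda_i)=\widehat G$ for some $\widehat G\in\widehat B^q$ and $\widehat\Lambda_i\in\Lambda_i+J\widehat B_i^{n_i}$. Then there are Nash maps $G$ near $\Zz(J)$ and $\Lambda_i'$ near $\Zz(J)\cap W_i$ such that $G_i\circ\Lambda_i'=G$, and $\Lambda_i'=\Lambda_i$ on $\Zz(J)\cap W_i$.
\end{lem}
\begin{proof}
(i) Suppose first that the equations are polynomial over $B$. Take $B'$ as in (D) and write $B'=B[\zeta]/(Q)$, where $Q$ has a square invertible Jacobian matrix. Let $\zeta_0$ be a tuple in $B$ that represents $\zeta$ modulo $J$. Lemma \ref{least}, applied to $Q(p,\zeta_0(p)+\lambda)=0$, gives a Nash root of $Q$ on a neighborhood $W'$ of $\Zz(J)$. The resulting $B$-homomorphism $B'\to\Nn(W')$ preserves the equations and the congruence.

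In general, apply (C) to $G$ and take $\iota(p,z)$ as the new unknown. It has to lie in an algebraic set, project onto $p$ and annihilate a polynomial map. These are polynomial equations with the formal solution $\iota(\cdot,\widehat z)$. A Nash solution congruent to it takes values in $\iota(O)$ on $\Zz(J)$, hence near $\Zz(J)$.

(ii) By (C) we may again assume that the equations $G_i(\Lambda_i)=G$ are polynomial. The homomorphism $\widehat B\to\widehat B_i$ is regular. Indeed, at each $p\in\Zz(J)\cap W_i$ both local rings have completion $\Ff_p$, which is regular over the first and faithfully flat over the second. By (D), $\widehat\Lambda_i$ comes from a solution in a smooth $\widehat B$-algebra. This algebra and this solution descend to a smooth algebra $D_i$ over a finitely generated $B$-subalgebra $C\subset\widehat B$. We take the same $C$ for $i=0,1$, containing the entries of $\widehat G$.

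Part (i), applied to a presentation of $C$, gives a $B$-homomorphism $C\to\Nn(W')$ that agrees modulo $J$ with the inclusion in $\widehat B$. Let $G$ be the image of $\widehat G$, and regard $B_i':=\Nn(W'\cap W_i)$ as a $C$-algebra. The map $D_i\to\widehat B_i\to B_i'/JB_i'$ is a $C$-homomorphism. By smoothness it lifts to the completion of $B_i'$. Thus the equation $G_i(\Lambda)=G$ has a formal solution congruent to $\Lambda_i$ modulo $J$, and (i) provides $\Lambda_i'$.
\end{proof}

\subsection{Staircases}\label{stairs}
Nash homotopies cannot be concatenated along an interval, but they can along a curve with normal crossings. Consider the points
$$
v_0:=(0,0),\ v_1:=(1,0),\ v_2:=(1,1),\ v_3:=(2,1),\ v_4:=(2,2),\ v_5:=(3,2).
$$
The {\em staircase with $j$ steps}, where $j\in\{3,5\}$, is the union of the segments $[v_i,v_{i+1}]$ with $0\leq i<j$. For each $k$ it has an injective $\Ss^k$ parametrization $\Gamma:[0,j]\to\R^2$ with $\Gamma(i)=v_i$. Let $D$ be its open $\frac13$-neighborhood, let $L_i$ be the intersection of $D$ with the line through $v_i$ and $v_{i+1}$, and let $h(t_1,t_2)$ be the product of the equations of these $j$ lines. We have $L_{i-1}\cap L_i=\{v_i\}$, and non-consecutive $L_i$ are disjoint.

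\begin{lem}\label{stair}
For $0\leq i<j$ let $O_i\subset\R^a$ be open semialgebraic sets. Let $H_i:O_i\times(-1,2)\to N$ be Nash maps into an open semialgebraic set $N\subset\R^n$, with $H_{i-1}(z,1)=H_i(z,0)$ on $O_{i-1}\cap O_i$. Put
$$
\Sigma:=\Big\{(z,t)\in\R^a\times\bigcup_iL_i:\ z\in O_i\text{ whenever }t\in L_i\Big\}.
$$
There exist an open semialgebraic set $W\subset\R^a\times D$ with $W\cap\{h=0\}=\Sigma$ and a Nash map $\Lambda:W\to N$ such that $\Lambda(z,t)=H_i(z,t_1+t_2-i)$ for $(z,t)\in\Sigma$ with $t\in L_i$.
\end{lem}
\begin{proof}
Let $W$ be the complement in $\R^a\times D$ of the closed sets $(\R^a\setminus O_i)\times L_i$. Write $h=h'h''$, where $h'$ collects the even lines and $h''$ the odd ones. By (B) there is a Nash map $\Lambda':W\to\R^n$ with the prescribed values on $\{h'=0\}$. On the smooth hypersurface $\{h''=0\}$, the prescribed map minus $\Lambda'$ vanishes where $h'$ does. It is therefore $h'$ times a Nash map, which has a Nash extension $\Lambda''$ to $W$. Take $\Lambda:=\Lambda'+h'\Lambda''$ and replace $W$ by $\Lambda^{-1}(N)$.
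\end{proof}

\section{Admissible maps}\label{s3}

From now until the end of \S\ref{s61}, $M\subset\R^m$ and $N\subset\R^n$ are open semialgebraic sets. Let $e$ and $f$ be matrices whose columns generate $E$ and $F$. Congruences between matrices modulo a module are understood column by column. The module $\Theta_F$ is the kernel of the linear map $\xi\mapsto\xi f\bmod F$. By flatness, $\Theta_F\Ff_y$ consists of all the formal fields that preserve $F\Ff_y$. Fix generators $\xi_1,\ldots,\xi_\kappa\in\Nn(N)^n$ of $\Theta_F$.

A formal map or a Nash germ $\psi$ at $p\in M$ with $\psi(p)\in N$ is {\em admissible} if $\psi^*F=E\Ff_p$ and $\psi$ is transverse to $F$ at $p$. By Nakayama's lemma, transversality says that the columns of $D\psi$ and the $\xi_i(\psi)$ generate $\Ff_p^n$. A Nash map is admissible if all its germs are. An open set $W\subset M\times\R^r$ always carries the module $E\Nn(W)$, which we still denote by $E$, and likewise for $F$.

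\subsection{A Nash substitute for flows}

\begin{lem}\label{spray}
There is a Nash submersion $\tau=\tau_F$ with values in $N$, defined near $N\times\{0\}$ in $N\times\R^\kappa$, such that
$$
\tau(y,0)=y,\qquad\partial_{a_i}\tau(y,0)=\xi_i(y),\qquad\tau^*F=F.
$$
\end{lem}
\begin{proof}
Put $\delta:=\sum_ia_i\xi_i$ and $\widehat\tau:=\exp(\delta)(y)\in\Nn(N)[[a]]^n$. We have $f(\widehat\tau)=\exp(\delta)f$, because both sides are the expansion in $a$ of $f$ composed with the time-one flow of $\delta$. As the $\xi_i$ preserve $F$, we get $f(\widehat\tau)=f\widehat A$ for a square matrix $\widehat A$ congruent to the identity modulo $(a)$. Apply Lemma \ref{pop}(i) to $(\widehat\tau,\widehat A)$ with $J=(a)$ and $l=2$. Near $a=0$ the resulting matrix is invertible and $\tau$ is a submersion.
\end{proof}

\begin{lem}\label{iso}
Let $\psi$ be an admissible formal map at $p$. Then $D\psi$ induces an isomorphism
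$$
\Ff_p^m/\Theta_E\Ff_p\to\Ff_p^n/\psi^*\Theta_F.
$$
Consequently, a map $\chi$ with value $p$ at a point is transverse to $E$ there if and only if $\psi\circ\chi$ is transverse to $F$. In particular, compositions of admissible maps are admissible.
\end{lem}
\begin{proof}
For a formal field $\eta$ we have $\eta(f(\psi))=Df(\psi)D\psi\,\eta$, and the columns of $f(\psi)$ generate $E\Ff_p$. Thus $D\psi\,\eta\in\psi^*\Theta_F$ implies $\eta\in\Theta_E\Ff_p$.

Conversely, let $\eta\in\Theta_E\Ff_p$. If $\psi$ is a submersion, it defines a flat homomorphism $\Nn(N)\to\Ff_p$. Hence the kernel of $v\mapsto Df(\psi)v\bmod E$ is $\psi^*\Theta_F$, and it contains $D\psi\,\eta$. In general, apply this to the admissible submersion $\tau(\psi(x),a)$ at $(p,0)$ and set $a=0$.

Surjectivity follows from transversality. The remaining assertions follow by reduction modulo $\mm_p$.
\end{proof}

\subsection{The linearized equation}
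Let $W\subset M\times\R^r$ be open and semialgebraic, and let $J\subset\Nn(W)$ be an ideal. We put $J^i:=(1)$ for $i\leq0$. An integer $c\geq0$ is an {\em Artin--Rees exponent} of $J$ if the following holds for all $p\in\Zz(J)$ and $0\leq i\leq l-c$: every field $\eta\in J^i\Ff_p^{m+r}$ with $\eta e\equiv0\bmod(E,J^l)$ belongs to $J^{i-c}\Theta_E\Ff_p+J^{l-c}\Ff_p^{m+r}$. This notion does not involve $F$.

\begin{lem}\label{ar}
{\rm(i)} Let $V\subset M$ be open and semialgebraic, and let $J\subset\Nn(V)$ be an ideal. One integer $c$ is an Artin--Rees exponent of $J\Nn(W)$ for all $r$ and all $W\subset V\times\R^r$.

{\rm(ii)} If $J$ is generated by one polynomial in the coordinates $w$ of $\R^r$, then $0$ is an Artin--Rees exponent of $J$.

{\rm(iii)} Let $c$ be an Artin--Rees exponent of $J$, let $\psi$ be an admissible formal map at $p\in\Zz(J)$ and let $0\leq i\leq l-c$. If $v\in J^i\Ff_p^n$ and $Df(\psi)v\equiv0\bmod(E,J^l)$, then
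$$
v\in J^{i-c}\psi^*\Theta_F+J^{l-c}\Ff_p^n.
$$
\end{lem}
\begin{proof}
The fields $\partial/\partial w_j$ preserve $E$, so in (i) and (ii) only the components along $M$ matter. Consider the linear map $L:\eta\mapsto\eta e\bmod E$, with values in a finite module $T$. It is enough to have, after extension to $\Ff_p$,
$$
\operatorname{im}L\cap J^lT\subset J^{l-c}\operatorname{im}L,\qquad\ker L\cap J^i\Ff_p^m\subset J^{i-c}\ker L.
$$
In case (i), these inclusions hold over $\Nn(V)$ by the Artin--Rees lemma, and they persist under the flat extension to $\Ff_p$. In case (ii), we may assume that the polynomial is not zero. The extension of a finite $\Nn(M)$-module $Q$ has the form $\widehat Q[[w-w(p)]]$, on which the polynomial is a non-zero divisor. Taking $Q=\operatorname{coker}L$ and $Q=T$ gives both inclusions with $c=0$.

(iii) By transversality, $v=D\psi\,\eta+v'$ with $\eta\in J^i\Ff_p^{m+r}$ and $v'\in J^i\psi^*\Theta_F$. Then $\eta(f(\psi))\equiv0\bmod(E,J^l)$. As the columns of $f(\psi)$ generate $E\Ff_p$, Leibniz's rule gives $\eta e\equiv0\bmod(E,J^l)$. Now use the definition of $c$ and Lemma \ref{iso}.
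\end{proof}

\subsection{Admissible jets}
We call a jet {\em admissible} if it is the jet of an admissible Nash germ.

\begin{lem}\label{artin}
For each $k\geq1$ there exists $l\geq k$ such that, at every point of $M$, each transverse $l$-jet that induces $E$ to order $l$ has an admissible $k$-jet. In particular, the admissible $k$-jets form a semialgebraic set.
\end{lem}
\begin{proof}
Let $\iota$ and $\iota'$ be given by (C) for $e$ and $f$. At a point $x_0$, consider the equations $f(\psi)=eA$ and $e=f(\psi)A'$. Take as unknowns the matrices $A,A'$ and the maps $\zeta=\iota(x_0+{\tt x})$ and $\zeta'=\iota'(\psi)$. Add the equations of the two algebraic sets and the equation $\iota^{-1}(\zeta)=x_0+{\tt x}$. The resulting system is polynomial in ${\tt x}$ and the unknowns, and its size and degree do not depend on $x_0$.

A jet as in the statement gives a solution modulo $({\tt x})^{l+1}$. By \cite[Thm.6.1]{ar}, if $l$ is large in terms of $k$, the size and the degree, this solution agrees to order $k$ with an exact solution in algebraic power series. The images of $\iota$ and $\iota'$ are open in their algebraic sets, so the exact solution defines an admissible Nash germ. The last assertion holds because the conditions on the $l$-jet are semialgebraic.
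\end{proof}

\section{Construction and gluing of Nash families}\label{s4}

A {\em family} is an admissible Nash map $\Psi:W\to N$ with $W\subset M\times\R^r$. A {\em section} is a map $\sigma$ on an open subset of $M$ whose graph lies in $W$, and we write $\Psi_\sigma(x):=\Psi(x,\sigma(x))$.

As the fields $\partial/\partial w_j$ preserve $E$, every Nash map of the form $(x,w')\mapsto(x,w(x,w'))$ is admissible. By Lemma \ref{iso}, substituting Nash functions for the parameters of a family gives a family. For the same reason $\tau(\Psi,a)$ is a family wherever it is defined, for any Nash map $a$. Both remarks apply to formal maps. If $\sigma$ is $\Cont^k$, the $k$-jets of $\Psi_\sigma$ are admissible, as one sees by replacing $\sigma$ with its Taylor polynomials.

\begin{prop}\label{newton}
Let $c$ be an Artin--Rees exponent of $J\subset\Nn(W)$ and let $l>2c$.
\begin{itemize}
\item[\rm(i)] Let $\Lambda:W\to N$ be a Nash map that at each $p\in\Zz(J)$ is congruent modulo $J^l$ to an admissible formal map. Then $\Lambda$ is congruent modulo $J^l$ to a family defined near $\Zz(J)$.
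\item[\rm(ii)] Let $\Psi_0,\Psi_1$ be families on $W$ that are congruent modulo $J^l$. Then $\Psi_1=\tau(\Psi_0,a)$ near $\Zz(J)$ for a Nash map $a\equiv0\bmod J^{l-c}$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\widehat B$ be the $J$-adic completion of $\Nn(W)$. Observe that $2j-2c>j$ for $j\geq l$.

(i) Let $j\geq l$. Suppose that $\psi\in\Lambda+J^l\widehat B^n$ is congruent modulo $J^j$, at each $p\in\Zz(J)$, to an admissible formal map $\psi_p$. Consider the linear problem
$$
f(\psi)+Df(\psi)\delta\equiv0\bmod(E,J^{2j}),\qquad\delta\equiv0\bmod J^j.
$$
It has the solution $\psi_p-\psi$ at each $p$. By (A) it has a solution $\delta\in\widehat B^n$.

The vector $v:=\psi+\delta-\psi_p$ lies in $J^j\Ff_p^n$ and satisfies $Df(\psi_p)v\equiv0\bmod(E,J^{2j})$. By Lemma \ref{ar}(iii), $v\equiv\sum_ia_i\xi_i(\psi_p)\bmod J^{2j-c}$ with $a_i\in J^{j-c}\Ff_p$. Hence
$$
\psi+\delta\equiv\tau(\psi_p,a)\bmod J^{2j-2c},
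$$
and $\tau(\psi_p,a)$ is admissible.

Starting from $\Lambda$, this process converges to some $\widehat\Psi\in\Lambda+J^l\widehat B^n$. At each $p$ the limit is congruent to an admissible map modulo every power of $J$, so it is admissible by Krull's intersection theorem. By (A), $f(\widehat\Psi)=eA$ and $e=f(\widehat\Psi)A'$ for some matrices over $\widehat B$. Lemma \ref{pop}(i) gives a Nash solution $\Psi\equiv\widehat\Psi\bmod J^{l+1}$ of these equations. It is transverse on $\Zz(J)$, hence near $\Zz(J)$.

(ii) We first check: {\em at each point $(y,0)$ the vectors $\partial_{a_i}\tau$ generate the formal module $\tau^*\Theta_F$.} They belong to it by Lemma \ref{iso}. In the formal coordinates $(\tau,a)$ this module is $(\Theta_F\Ff_y)[[a]]$, and the constant terms of these vectors are the $\xi_i$. Nakayama's lemma proves the claim.

Suppose that $a\in J^{l-c}\widehat B^\kappa$ and that $\psi:=\tau(\Psi_0,a)$ is congruent to $\Psi_1$ modulo $J^j$, where $j\geq l$. By Taylor's formula, $v:=\Psi_1-\psi$ satisfies $Df(\psi)v\equiv0\bmod(E,J^{2j})$. Lemma \ref{ar}(iii), the claim and (A) give $a'\in J^{j-c}\widehat B^\kappa$ with $v\equiv\partial_a\tau(\Psi_0,a)a'\bmod J^{2j-c}$. Thus $\tau(\Psi_0,a+a')\equiv\Psi_1\bmod J^{2j-2c}$. Starting from $a=0$ we obtain a formal solution of $\tau(\Psi_0,a)=\Psi_1$, and we apply Lemma \ref{pop}(i).
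\end{proof}

\begin{cor}[Gluing]\label{glue}
In Lemma {\rm\ref{stair}}, suppose that $O_i\subset M\times\R^r$ and that the $H_i$ are families. Then $W$ and $\Lambda$ can be chosen so that $\Lambda$ is a family.
\end{cor}
\begin{proof}
We may assume that $W$ lies over $M$. By Lemma \ref{ar}(ii) and Proposition \ref{newton}(i), with $J=(h)$ and $l=1$, it suffices to find at each point of $\Sigma$ an admissible germ that agrees with $\Lambda$ on $\Sigma$. Over a point that lies only in $L_i$, take $H_i(z,t_1+t_2-i)$.

Over a corner $v_i$, let $t'$ and $t''$ be the coordinates of $t-v_i$ along $L_{i-1}$ and $L_i$. Proposition \ref{newton}(ii) with $J=(t')$ gives locally
$$
H_{i-1}(z,1+t')=\tau(H_i(z,0),a(z,t')),\qquad a(z,0)=0.
$$
The admissible germ $\tau(H_i(z,t''),a(z,t'))$ has the required restrictions to $t''=0$ and $t'=0$.
\end{proof}

\section{Jets along a stratum}\label{s5}

Let $S\subset M$ be a Nash submanifold of dimension $d$. Let $V\subset M$ be an open semialgebraic neighborhood of $S$ with an open Nash embedding $(\pi,u):V\to S\times\R^{m-d}$ that maps each $s\in S$ to $(s,0)$. Fix $K\geq1$, and let $P$ be the space of polynomials in $u$ of degree at most $K$. The {\em normal jet} $\tj\psi(s)\in P^n$ of a map $\psi$ is the Taylor polynomial of order $K$ of $u\mapsto\psi(s,u)$ at $0$. Put
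$$
\Rr_F:=\{(s,\tj\psi(s)):\ \psi\text{ is an admissible Nash germ at }s\in S\}\subset S\times P^n.
$$
This set is semialgebraic by Lemma \ref{artin}. We write $\Rr_E$ for the corresponding set when $(N,F)=(M,E)$. For an admissible Nash germ $\psi$ at $s_0$ and $(s,a)\in S\times P^\kappa$ close to $(s_0,0)$, define
$$
A_\psi(s,a):=\tj[\tau(\psi,a(u))](s).
$$

\subsection{The manifold of normal jets}

\begin{lem}\label{jets}
One can remove from $S$ a closed semialgebraic subset of dimension less than $d$ so that the following holds for all pairs $(N,F)$.
\begin{itemize}
\item[\rm(i)] The connected components of $\Rr_F$ are Nash manifolds, and $\Rr_F\to S$ is a submersion.
\item[\rm(ii)] For every admissible Nash germ $\psi$ at $s_0\in S$, the map $(s,a)\mapsto(s,A_\psi(s,a))\in\Rr_F$ is a submersion at $(s_0,0)$.
\end{itemize}
\end{lem}
\begin{proof}
The proof has three steps.

\noindent{\sc Step 1. Comparison with the identity.}
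Let $\psi$ be an admissible germ at $s_0$. The map $\widetilde\psi(x,b):=\tau(\psi(x),b)$ is an admissible submersion around $(s_0,0)$. Composition with $\widetilde\psi$ defines a Nash submersion over $S$,
$$
\psi_*:S\times P^m\times P^\kappa\to S\times P^n,
$$
around $(s_0,\tj\id(s_0),0)$. We claim: {\em $\psi_*^{-1}(\Rr_F)=\Rr_E\times P^\kappa$ around this point.}

The inclusion $\supset$ holds because admissible germs can be composed. Conversely, suppose that $\psi_*(s,\rho,b)=(s,\tj\chi(s))$ with $\chi$ admissible. In coordinates in which $\widetilde\psi$ is a projection, we find a Nash germ $(\gamma,b')$ at $s$ with normal jet $(\rho,b)$ and $\widetilde\psi(\gamma,b')=\chi$. Then $\gamma^*E=\chi^*F=E$, and $\gamma$ is transverse by Lemma \ref{iso}. This proves the claim.

Call $\psi$ {\em regular} if, around $(s_0,\tj\psi(s_0))$, the set $\Rr_F$ is a Nash manifold whose projection to $S$ is a submersion. By the claim, $\psi$ is regular if and only if the identity germ at $s_0$ is.

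In that case, let $T_\psi\subset P^n$ be the tangent space at $\tj\psi(s_0)$ to the fiber of $\Rr_F$. It contains the image $\tj(\psi^*\Theta_F)$ of $\partial_aA_\psi(s_0,0)$. The claim gives $P^m/T_{\id}\cong P^n/T_\psi$. Tensoring the isomorphism of Lemma \ref{iso} with the quotient $P$ of $\Ff_{s_0}$ gives
$$
P^m/\tj(\Theta_E\Ff_{s_0})\cong P^n/\tj(\psi^*\Theta_F).
$$
Thus the codimension of $\tj(\psi^*\Theta_F)$ in $T_\psi$ depends only on $s_0$.

\noindent{\sc Step 2. Regularity.}
Stratify $\Rr_E$ into finitely many Nash manifolds, and let $\Rr'$ be the union of the strata that are open in $\Rr_E$. It is dense in $\Rr_E$, and $\Rr_E$ projects onto $S$, so the projection of $\Rr'$ is dense in $S$. Remove from $S$ the closure of the set of points that are omitted by $\Rr'\to S$ or are critical values of it. By Sard's theorem this closure has dimension less than $d$. At each remaining point some germ is regular, hence all are. This proves (i).

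\noindent{\sc Step 3. The tangent space.}
Fix $s_0\in S$. By Step 1, it suffices to find one admissible germ $\psi$ with values in $(M,E)$ such that $T_\psi\subset\tj(\psi^*\Theta_E)$. Let $c_0$ be an Artin--Rees exponent of the maximal ideal of $s_0$, and put $l:=K+c_0$.

The admissible $l$-jets at $s_0$ form a semialgebraic set that $\tj$ maps onto the fiber of $\Rr_E$. By Sard's theorem, $\tj$ is a submersion to this fiber at some point of some stratum. Let this point be the jet of $\psi$. Every element of $T_\psi$ then has the form $\tj v$, where $v$ is the initial velocity of a curve of admissible $l$-jets that starts at the jet of $\psi$. Each jet $Q$ on the curve satisfies $e(Q)\equiv0\bmod(E,\mm_{s_0}^{l+1})$. Differentiating, we get $De(\psi)v\equiv0\bmod(E,\mm_{s_0}^{l+1})$. By Lemma \ref{ar}(iii), $v\in\psi^*\Theta_E+\mm_{s_0}^{K+1}\Ff_{s_0}^m$, as required.
\end{proof}

For the rest of this section we assume that $S$ satisfies Lemma \ref{jets}. By Lemma \ref{least}, the nearest point $\varrho(s,\rho)$ to $\rho$ in the fiber of $\Rr_F$ over $s$ defines a Nash map near $\Rr_F$ in $S\times P^n$.

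\begin{cor}\label{universal}
Suppose that $K\geq2c$, where $c$ is given by Lemma {\rm\ref{ar}(i)} for the ideal $(u)$. There is a family $\Xi$, defined near $\Rr_F$ in $V\times P^n$, such that $\tj[\Xi(\cdot,\rho)](s)=\rho$ for each $(s,\rho)\in\Rr_F$.
\end{cor}
\begin{proof}
Put $\Lambda(x,\rho):=\varrho(\pi(x),\rho)(u(x))$ on the open set where this is defined and belongs to $N$. Let $(s_0,\rho_0)$ be a point of this set with $s_0\in S$. Choose an admissible germ $\psi$ with $\tj\psi(s_0)=\varrho(s_0,\rho_0)$. By Lemma \ref{jets}(ii) there is a Nash germ $a(s,\rho)\in P^\kappa$, vanishing at $(s_0,\rho_0)$, such that $A_\psi(s,a(s,\rho))=\varrho(s,\rho)$. The admissible germ $\tau(\psi(x),a(\pi(x),\rho)(u(x)))$ is congruent to $\Lambda$ modulo $(u)^{K+1}$. Apply Proposition \ref{newton}(i).
\end{proof}

\subsection{Behavior at the frontier}
A map is {\em $k$-flat} on a set if its derivatives of order at most $k$ vanish there. Suppose that $Z'\subset M\setminus V$ is a non-empty closed semialgebraic subset of $M$ and that $S$ is closed in $M\setminus Z'$.

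\begin{prop}\label{flat}
For each $k_0\geq K$ there exists $k_1\geq k_0$ with the following property. Let $U\subset M$ be open, and let $\gamma:U\to M$ be a $\Cont^{k_1}$ local diffeomorphism that pulls $E$ back to $E$ to order $k_1$. Suppose that $\gamma-\id$ is $k_1$-flat on $Z'\cap U$. Then on some neighborhood $U'$ of $Z'\cap U$ there is a $\Cont^{k_0}$ map $a$, $k_0$-flat on $Z'\cap U$, such that
$$
\tj[\tau_E(\cdot,a(\cdot))]=\tj\gamma\quad\text{on }S\cap U'.
$$
If $\gamma$ is semialgebraic, $a$ can be chosen semialgebraic.
\end{prop}
\begin{proof}
We work with $(N,F)=(M,E)$ and first make some choices that do not depend on $\gamma$. By Lemmas \ref{jets}(ii) and \ref{least}, the equation $A_{\id}(s,\alpha)=\varrho(s,\rho)$ has a Nash solution $\alpha(s,\rho)$ near the graph of $\tj\id$ that vanishes on this graph.

Put $\delta:=\dist(\cdot,Z')$. Let $\beta$ be an $\Ss^{k_0+1}$ function on $M\setminus Z'$ that equals $1$ near $S$ and whose support $C$ lies in $\{x\in V:\|x-\pi(x)\|<\delta(x)/2\}$. The normal jet of a map $\gamma$ at $s$ is a Nash function $\rho(s,\zeta)$ of $s$ and of the list $\zeta$ of the derivatives of $\gamma-\id$ of order at most $K$ at $s$. Define
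$$
G(x,\zeta):=\beta(x)\,\alpha\big(\pi(x),\rho(\pi(x),\zeta)\big)(u(x)).
$$
This map is $\Ss^{k_0+1}$ near $V\times\{0\}$, and $G(x,0)=0$.

Choose a continuous semialgebraic function $\veps>0$ on $C$ such that $G$ is defined when $x\in C$ and $\|\zeta\|\leq\veps(x)$. Let $\Delta\geq1/\veps$ be a continuous semialgebraic function on $C$ that bounds the derivatives of order at most $k_0+1$ of $\pi$, and those of $G$ on this set. As $C\cup Z'$ is locally closed, \cite[Prop.2.6.4]{bcr} gives an integer $l$ such that $\delta^l\Delta$ tends to $0$ at each point of $Z'$. Take
$$
k_1\geq K+k_0+(k_0+1)l+2,
$$
and so large that, by Lemma \ref{artin}, the $K$-jets of any $\gamma$ as in the statement are admissible.

Given $\gamma$, let $\zeta(x)$ be the list of the derivatives of $\gamma-\id$ of order at most $K$ at $\pi(x)$. Let $x\in C$ tend to a point of $Z'\cap U$. Then $\pi(x)$ tends to the same point, and $\delta(\pi(x))\leq2\delta(x)$. By Taylor's formula and the chain rule, the derivatives of $\zeta$ of order at most $k_0$ are
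$$
O(\delta^{k_1-K-k_0-k_0l})=O(\delta^{l+2}).
$$
In particular $\|\zeta(x)\|\leq\veps(x)$, so $a(x):=G(x,\zeta(x))$ is defined.

Each derivative of $a$ of order at most $k_0$ is a sum of terms of two kinds. One term is an $x$-derivative of $G$ at $(x,\zeta(x))$. It is $O(\Delta\|\zeta\|)$, because $G(\cdot,0)=0$. Each of the others is a derivative of $G$ multiplied by at least one derivative of $\zeta$. All the terms are therefore $O(\delta^2)$. Hence the extension of $a$ by zero outside $C$ is $\Cont^{k_0}$ around $Z'\cap U$ and $k_0$-flat on this set.

Close to a point of $S$ we have $a(s,u)=\alpha(s,\tj\gamma(s))(u)$. As $(s,\tj\gamma(s))\in\Rr_E$, the normal jet of $\tau_E(\cdot,a(\cdot))$ at $s$ is $\varrho(s,\tj\gamma(s))=\tj\gamma(s)$, as required.
\end{proof}

\section{Proofs of the main results}\label{s6}

\subsection{Parametrization along a closed set}\label{s61}
For the proof of Theorem \ref{thm3} it is essential that the integer $\mu_0$ below does not depend on the target.

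\begin{prop}\label{main}
Let $Z\subset M$ be closed and semialgebraic, and let $k\geq1$. There exists $\mu_0=\mu_0(E,Z,k)\geq k$ such that for each pair $(N,F)$ there is a family $\Psi$ with the following property. Let $U\subset M$ be open, and let $\phi:U\to N$ be a $\Cont^{\mu_0}$ map all of whose $\mu_0$-jets are admissible. Then there is a $\Cont^k$ section $\sigma$ on a neighborhood of $Z\cap U$ such that $\Psi_\sigma-\phi$ is $k$-flat on $Z\cap U$. If $\phi$ is semialgebraic, $\sigma$ can be chosen semialgebraic.
\end{prop}
\begin{proof}
We argue by induction on $d:=\dim Z$, the empty set being trivial. If $\phi$ is semialgebraic, all neighborhoods and cut-off functions are taken semialgebraic.

Choose a $d$-dimensional Nash manifold $S$, open in $Z$, with trivial Nash normal bundle and $\dim(Z\setminus S)<d$. For instance, take the top strata of a stratification such that each of them admits a coordinate projection to $\R^d$ that is a local diffeomorphism. A tubular neighborhood gives $V$ and $(\pi,u)$ as in Section \ref{s5}. Let $c$ be given by Lemma \ref{ar}(i) for the ideal $(u)$, and put
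$$
K:=k+2c,\qquad k_0:=K+k.
$$
Shrink $S$ according to Lemma \ref{jets}, put $Z':=Z\setminus S$, and replace $V$ by $\pi^{-1}(S)\setminus Z'$. If $Z'=\varnothing$, put $\mu_0:=k_0$. Otherwise take $k_1$ from Proposition \ref{flat} and put $\mu_0:=\mu_0(E,Z',k_1+1)$. None of these choices involves $F$.

We will use that a $\Cont^k$ map whose $u$-derivatives of order at most $k$ vanish on an open subset of $S$ is $k$-flat there.

\noindent{\sc Step 1. A family along $S$.}
Let $\Xi$ be the family of Corollary \ref{universal}. The map $\sigma_1:=\tj\phi\circ\pi$ is a $\Cont^k$ section around $S\cap U$. The maps $\Xi_{\sigma_1}$ and $\phi$ have the same normal jets, so their difference is $k$-flat on $S\cap U$. This finishes the proof if $Z'=\varnothing$.

\noindent{\sc Step 2. A family around $Z'$.}
The induction hypothesis gives a family $\Psi'$ and a $\Cont^{k_1+1}$ section $\sigma'$ such that $\psi:=\Psi'_{\sigma'}$ differs from $\phi$ by a map that is $(k_1+1)$-flat on $Z'\cap U$. As $\psi$ is transverse, Lemma \ref{least} applies to the equation
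$$
\tau(\psi(x+\lambda),b)=\phi(x).
$$
We obtain $\Cont^{k_1}$ maps $\lambda$ and $b$ around $Z'\cap U$. They are $O(\|\psi-\phi\|)$, hence $k_1$-flat on $Z'\cap U$. The map $\gamma:=\id+\lambda$ is a local diffeomorphism around this set. At each point, and to order $k_1$, we have $E=\phi^*F=\gamma^*\psi^*F=\gamma^*E$.

Let $a$ be given by Proposition \ref{flat}, and put $\gamma_1:=\tau_E(\cdot,a(\cdot))$. By Lemma \ref{iso},
$$
\Psi_0(x,a,w',b):=\tau\big(\Psi'(\tau_E(x,a),w'),b\big)
$$
is a family, and $\sigma_0:=(a,\sigma'\circ\gamma_1,b)$ is a $\Cont^{k_0}$ section on a neighborhood $U_0\subset U$ of $Z'\cap U$. We have $(\Psi_0)_{\sigma_0}=\tau(\psi\circ\gamma_1,b)$ and $\phi=\tau(\psi\circ\gamma,b)$. Therefore
\begin{equation}\label{same}
\tj(\Psi_0)_{\sigma_0}=\tj\phi\quad\text{on }S\cap U_0,
\end{equation}
and $(\Psi_0)_{\sigma_0}-\phi$ is $k$-flat on $Z\cap U_0$. From now on $w\in\R^r$ denotes the whole parameter of $\Psi_0$.

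\noindent{\sc Step 3. Gluing the two families.}
For $\omega\in P^r$ put
$$
\Phi(x,\omega):=\Psi_0(x,\omega(u(x))),\qquad\rho^*(x,\omega):=\tj[\Phi(\cdot,\omega)](\pi(x)).
$$
As $\Phi(\cdot,\omega)$ is admissible, $(\pi(x),\rho^*)\in\Rr_F$. The families $\Phi$ and $\Xi(x,\rho^*)$ are defined near the set of pairs $(s,\omega)$ such that $s\in S$ and $\Psi_0$ is defined at $(s,\omega(0))$. They are congruent modulo $(u)^{K+1}$. By Proposition \ref{newton}(ii), near that set
$$
\Xi(x,\rho^*)=\tau(\Phi,a^*)\quad\text{for a Nash map }a^*(x,\omega)\equiv0\bmod(u)^{k+1}.
$$
Consider the following families in the variables $z:=(x,w,\omega,\rho)$ and $t\in\R$:
\begin{align*}
H_0&:=\Psi_0(x,w),&H_1&:=\Psi_0\big(x,(1-t)w+t\,\omega(u(x))\big),&H_2&:=\tau(\Phi,ta^*),\\
H_3&:=\Xi\big(x,(1-t)\rho^*+t\rho\big),&H_4&:=\Xi(x,\rho).
\end{align*}
Let $O_i$ be the open semialgebraic set of the points $z$ such that $H_i(z,t)$ is defined for all $t\in[-1,2]$. Corollary \ref{glue}, for the staircase with five steps, glues the $H_i$ into one family $\Psi$. It does not depend on $\phi$.

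\noindent{\sc Step 4. The section.}
Let $\theta:U\to[0,5]$ be a $\Cont^k$ function that equals $0$ on $Z'\cap U$ and $5$ on $U\setminus U_0$. The sets $Z_0:=Z\cap\{\theta\leq4\}\subset U_0$ and $Z_1:=Z\cap\{\theta\geq1\}\subset S$ are closed in $U$. The three components of
$$
\overline\sigma:=(\sigma_0,\ \tj\sigma_0\circ\pi,\ \sigma_1)
$$
are $\Cont^k$ around $Z_0$, $Z_0\cap Z_1$ and $Z_1$ respectively. Using cut-off functions, extend them to $U$ without changing them around these sets.

We claim: {\em if $x_0\in Z\cap U$ and $\theta(x_0)\in[i,i+1]$, then $(x_0,\overline\sigma(x_0))\in O_i$ and}
\begin{equation}\label{little}
H_i(x,\overline\sigma(x),t)=\phi(x)+o(\|x-x_0\|^k)\quad\text{\em uniformly for }t\in[0,1].
\end{equation}
The cases $i=0$ and $i=4$ are Steps 2 and 1. In the other cases $x_0\in Z_0\cap Z_1$. Along $\overline\sigma$, the maps $w-\omega(u)$ and $a^*$ are $k$-flat on $S$, and $\rho^*=\rho$ by \eqref{same}. Thus the arguments of $H_1,H_2,H_3$ do not depend on $t$ at $x_0$, and they vary with $t$ only by $o(\|x-x_0\|^k)$. The claim follows successively from the case $i=0$.

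Put $\sigma:=(\overline\sigma,\Gamma\circ\theta)$, where $\Gamma$ is an $\Ss^k$ parametrization of the staircase. By the claim, the graph of $\sigma$ lies in $\Sigma$ over a neighborhood of $Z\cap U$. There $\Psi_\sigma$ is $\Cont^k$, and its value at $x$ is $H_i(x,\overline\sigma(x),t)$ for some $t\in[0,1]$ and some $i$ with $\theta(x)\in[i,i+1]$. By \eqref{little}, $\Psi_\sigma-\phi$ is $k$-flat on $Z\cap U$, as required.
\end{proof}

\subsection{Approximation of equivalences}

\begin{proof}[Proof of Theorem \ref{thm4}]
Suppose first that $M$ and $N$ are open in Euclidean spaces. Take $Z=M$ and $k=\nu$ in Proposition \ref{main}. By Lemma \ref{artin}, for $\mu$ large the $\mu_0$-jets of every $\phi$ in the statement are admissible. Hence $\phi=\Psi_\sigma$.

In general, let $r_M$ and $r_N$ be the Nash retractions of tubular neighborhoods of $M$ and $N$, chosen to be submersions. The map $\phi\circ r_M$ induces $r_M^*E$ from $r_N^*F$ to order $\mu$. It is transverse to $r_N^*F$ by Lemma \ref{iso}, applied to $r_N$ in local charts. Restrict the family for these data to $M\times\R^r$ and compose it with $r_N$.

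Finally, let $\sigma$ be semialgebraic and let $\widetilde\sigma$ be a close Nash approximation of it \cite[II.4.1]{sh1}. Its graph lies in $W$, and $\psi:=\Psi_{\widetilde\sigma}$ satisfies $\psi^*F=E\Nn(U)$. The map $\psi$ is close to $\phi$ because composition on the left is continuous \cite[Prop.2.D.1]{bfr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Theorem \ref{thm4} to $E=[g]$ and $F=[g']$. A map close enough to a diffeomorphism in the $\Ss^1$ topology is a diffeomorphism \cite[II.1.7]{sh1}.
\end{proof}

To pass from sets to ideals we use the uniform Chevalley estimate of Bierstone and Milman, in the following form.

\begin{lem}\label{chev}
Let $X\subset M$ be a coherent Nash set. For each $k$ there exists $l\geq k$ such that, at every $x\in M$, the $k$-jet of a $\Cont^l$ germ that vanishes on $X$ belongs to $I(X)\Ff_x+\mm_x^{k+1}$.
\end{lem}
\begin{proof}
Embed $M$ as a bounded set. The closure of $X$ is compact and semialgebraic, so it has the composite function property \cite{bm1}. By \cite[Thm.1.13]{bm2} it satisfies the stated estimate uniformly, with the formal local ideal of the set in place of $I(X)\Ff_x$. At $x\in X$ the closure has the same germ as $X$. Its formal local ideal is generated by its analytic ideal \cite[Thm.VI.3.5]{mal}, hence by $I(X)$ because $X$ is coherent \cite[\S2.B]{bfr}. At $x\notin X$ there is nothing to prove.
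\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Apply Lemma \ref{chev} to the compositions of generators of $I(Y)$ with the diffeomorphism, and of generators of $I(X)$ with its inverse. For $\mu$ large, the diffeomorphism induces $I(X)$ from $I(Y)$ to the order needed in Theorem \ref{thm4}. Its close approximations $\psi$ are Nash diffeomorphisms with $\psi^*I(Y)=I(X)$, so $\psi(X)=Y$.

(ii) We may assume that $M$ and $N$ are closed in $\R^m$ and $\R^n$ \cite[Prop.2.1]{cf}. Then $X\times\{0\}$ and $\{0\}\times Y$ are coherent Nash subsets of $\R^{m+n}$. Given $\phi:X\to Y$, extend $\phi$ and $\phi^{-1}$ to $\Ss^\mu$ maps $H:\R^m\to\R^n$ and $G:\R^n\to\R^m$. The $\Ss^\mu$ diffeomorphism
$$
(x,y)\mapsto\big(x-G(y+H(x)),\ y+H(x)\big)
$$
maps $(x,0)$ to $(0,\phi(x))$ for each $x\in X$. Apply (i) and restrict to $X\times\{0\}$.
\end{proof}

\begin{remark}
If $M$ is compact, any $\Cont^\nu$ map $\sigma$ on $M$ can be approximated by polynomial maps. In that case Theorems \ref{thm1}(i) and \ref{thm2} hold for all $\Cont^\mu$ diffeomorphisms, semialgebraic or not.
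\end{remark}

\subsection{Maps with an arbitrary target}
We now use a staircase to glue the Nash maps themselves.

\begin{prop}\label{patch}
For $i=0,1$ let $G_i:\Bb_i\to\R^q$ be a Nash map on an open semialgebraic set $\Bb_i\subset\R^{n_i}$. Let $\Psi$ be a Nash map from an open semialgebraic subset of $\Bb_1$ to $\Bb_0$, transverse to $[G_0]$, with $G_0\circ\Psi=G_1$. Let $U=U_0\cup U_1$ be an open semialgebraic covering of a Nash manifold, and let $\chi_i:U_i\to\Bb_i$ be $\Ss^k$ maps with $\chi_0=\Psi\circ\chi_1$ on $U_0\cap U_1$.

Then there exist a Nash map $G:\Bb\to\R^q$ on an open semialgebraic subset of a Euclidean space and an $\Ss^k$ map $\chi:U\to\Bb$ with the following property. For each $x\in U$ there are an index $i$ with $x\in U_i$ and a Nash germ $\Lambda$ at $\chi(x)$ such that $G=G_i\circ\Lambda$ and $\Lambda\circ\chi=\chi_i$ as germs.
\end{prop}
\begin{proof}
The proof has three steps.

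\noindent{\sc Step 1. The data on a staircase.}
Apply Lemma \ref{stair}, for the staircase with three steps, to the following maps of $z=(y_0,y_1)\in\R^{n_0+n_1}$ into $\Bb_0$:
$$
H_0:=y_0,\qquad H_1:=(1-t)y_0+t\Psi(y_1),\qquad H_2:=\Psi(y_1).
$$
Here $O_i$ is the set where $H_i$ is defined and lies in $\Bb_0$ for all $t\in[-1,2]$. We obtain a Nash map $\Lambda_0:W_0\to\Bb_0$. Put
$$
W_1:=\R^{n_0}\times\Bb_1\times(D\setminus(L_0\cup L_1)),\qquad\Lambda_1:=y_1.
$$
Let $W:=W_0\cup W_1$, $\Sigma:=W\cap\{h=0\}$, $B:=\Nn(W)$ and $B_i:=\Nn(W_i)$. Completions are $h$-adic.

Along $\Sigma\cap W_0\cap W_1$ the function $h$ is a coordinate and $\Lambda_0=\Psi\circ\Lambda_1$. By (B) there is $G^{(1)}\in B^q$ congruent to $G_i\circ\Lambda_i$ modulo $h$ on $W_i$. Let $T\subset B^q$ be generated by $hB^q$ and the derivatives of $G^{(1)}$ with respect to $z$.

At each point of $\Sigma\cap W_i$, the map $\Lambda_i$ is transverse to $[G_i]$ as a function of $z$ alone, because it is either a submersion or $\Psi(y_1)$. The fields in $\Theta_{[G_i]}$ annihilate $G_i$, and $h$ does not depend on $z$. It follows that
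\begin{equation}\label{jac}
TB_i=DG_i(\Lambda_i)B_i^{n_i}+hB_i^q.
\end{equation}

\noindent{\sc Step 2. A formal solution.}
Suppose we have $G^{(l)}\in B^q$ and $\Lambda_i^{(l)}\in\Lambda_i+h\widehat B_i^{n_i}$ with
$$
G_i(\Lambda_i^{(l)})=G^{(l)}+h^l\epsilon_i,\qquad\epsilon_i\in\widehat B_i^q.
$$
We claim: {\em $\epsilon_1-\epsilon_0\in T\Ff_p$ for each $p\in\Sigma\cap W_0\cap W_1$.}

Put $\psi:=\Lambda_0^{(l)}$ and $\psi':=\Psi(\Lambda_1^{(l)})$. Then $\psi'\equiv\psi\bmod h$ and $G_0(\psi')-G_0(\psi)=h^l(\epsilon_1-\epsilon_0)$. Suppose that $\psi'=\psi+h^jv$ with $1\leq j<l$. By Taylor's formula, $DG_0(\psi)v\equiv0\bmod h$. The restriction of $\psi$ to the smooth hypersurface $\Sigma$ is a Nash germ transverse to $[G_0]$. Lemma \ref{ar}(iii), applied to this restriction with $J=0$, gives $v\equiv\sum_ia_i\xi_i(\psi)\bmod h$, where the $\xi_i$ generate $\Theta_{[G_0]}$. Replacing $\psi$ by $\tau_{[G_0]}(\psi,h^ja)$ does not change $G_0(\psi)$ and makes $\psi'\equiv\psi\bmod h^{j+1}$. After finitely many replacements $\psi'=\psi+h^lv$, so $\epsilon_1-\epsilon_0\equiv DG_0(\psi)v\bmod h$. The claim follows from \eqref{jac}.

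Apply (B) to representatives of the $\epsilon_i$ modulo $h$. By \eqref{jac} we obtain $\epsilon\in B^q$ and $v_i\in B_i^{n_i}$ with $\epsilon-\epsilon_i\equiv DG_i(\Lambda_i)v_i\bmod h$. Then
$$
G^{(l+1)}:=G^{(l)}+h^l\epsilon,\qquad\Lambda_i^{(l+1)}:=\Lambda_i^{(l)}+h^lv_i
$$
satisfy the same congruences modulo $h^{l+1}$. In the limit, $G_i(\widehat\Lambda_i)=\widehat G$. Lemma \ref{pop}(ii) gives a Nash map $G$ on a neighborhood $\Bb$ of $\Sigma$ and Nash maps $\Lambda_i'$ with $G=G_i\circ\Lambda_i'$, where $\Lambda_i'=\Lambda_i$ on $\Sigma\cap W_i$.

\noindent{\sc Step 3. The map $\chi$.}
Let $\theta:U\to[0,3]$ be an $\Ss^k$ function that equals $0$ near $U\setminus U_1$ and $3$ near $U\setminus U_0$. Using cut-off functions, extend $\chi_0$ and $\chi_1$ to vector-valued maps on $U$ without changing them on $\{\theta<3\}$ and $\{\theta>0\}$ respectively. Put $\chi:=(\chi_0,\chi_1,\Gamma\circ\theta)$.

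On $\{\theta<3\}$ the map $\chi$ takes values in $\Sigma\cap W_0$ and $\Lambda_0'\circ\chi=\chi_0$, because $\chi_0=\Psi\circ\chi_1$ where $0<\theta<3$. On $\{\theta>2\}$ it takes values in $\Sigma\cap W_1$ and $\Lambda_1'\circ\chi=\chi_1$. These two open sets cover $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $r_j:\widetilde N_j\to N_j$ be a submersive Nash retraction of a tubular neighborhood of $N_j$. Put $k_s:=\nu+1$ and, going downwards,
$$
k_{j-1}:=\mu_0([g_j\circ r_j],\widetilde N_j,k_j).
$$
By Lemma \ref{artin}, applied on the tubular neighborhoods, we can choose $\mu\geq k_1$, depending only on $\nu$ and the $g_i$, with this property: every $k_1$-jet of $\phi_i\circ\phi_j^{-1}$ is the jet of a Nash germ $\psi$ with $g_i\circ\psi=g_j$.

\noindent{\sc Step 1.}
We construct by induction on $j$ a Nash map $G:\Bb\to\R^q$ and an $\Ss^{k_j}$ map $\chi:U_1\cup\cdots\cup U_j\to\Bb$ such that:
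\begin{itemize}
\item[$(*)$] For each $x$ there are an index $i$ with $x\in U_i$ and a Nash germ $\Lambda$ at $\chi(x)$ such that $G=g_i\circ\Lambda$ and $\Lambda\circ\chi=\phi_i$ as germs.
\end{itemize}
Condition $(*)$ implies that $G\circ\chi=\phi$ and that $\Lambda$ is a submersion. By Lemma \ref{iso} it also implies that $\chi$ is transverse to $[G]$. For $j=1$ take $G:=g_1\circ r_1$ and $\chi:=\phi_1$.

Suppose $G_0$ and $\chi_0$ have been constructed over $U_0:=U_1\cup\cdots\cup U_{j-1}$. The $k_{j-1}$-jets of $\chi_0\circ\phi_j^{-1}$ are admissible for $[g_j]$ and $[G_0]$. Indeed, locally $\Lambda\circ\chi_0\circ\phi_j^{-1}=\phi_i\circ\phi_j^{-1}$, and a germ $\psi$ as above lifts through the submersion $\Lambda$ to a Nash germ with the same jet as $\chi_0\circ\phi_j^{-1}$.

Apply Proposition \ref{main} to $\chi_0\circ\phi_j^{-1}\circ r_j$. We get a family $\Psi$ on an open subset of $\Bb_1:=\widetilde N_j\times\R^r$ and an $\Ss^{k_j}$ map $\sigma$ on $U_0\cap U_j$ such that $\chi_0=\Psi(\phi_j,\sigma)$. Shrink $U_0$ without changing $U_0\cup U_j$, and cut $\sigma$ off, so that it extends to $U_j$. Proposition \ref{patch}, with $G_1(y,w):=g_j(r_j(y))$ and $\chi_1:=(\phi_j,\sigma)$, gives $G$ and $\chi$ that satisfy $(*)$.

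\noindent{\sc Step 2.}
For $j=s$ we have $\phi=G\circ\chi$ on $M$, where $\chi$ is $\Ss^{\nu+1}$ and transverse to $[G]$. Let $r_M$ be a Nash retraction onto $M$ and put $\tau:=\tau_{[G]}$. By transversality and Lemma \ref{least}, the equation
$$
\chi(r_M(x+\lambda))=\tau(z,a)
$$
has an $\Ss^\nu$ solution $(\lambda,a)(x,z)$ near the graph of $\chi$ that vanishes on this graph. Let $\widetilde\chi$ be a close Nash approximation of $\chi$, and put $\gamma(x):=r_M(x+\lambda(x,\widetilde\chi(x)))$. The map $\gamma$ is close to the identity, so it is a diffeomorphism. As $G(\tau(z,a))=G(z)$, we have $\phi\circ\gamma=G\circ\widetilde\chi$. This is a Nash map close to $\phi$, as required.
\end{proof}

\begin{remark}\label{models}
For each $x\in M$ there is an index $i$ such that the germ of $\phi\circ\gamma$ at $x$ equals $g_i\circ\psi$, where $\psi$ is a Nash germ with the same $1$-jet as $\phi_i\circ\gamma$. To see this, take $\Lambda$ from $(*)$ at $\gamma(x)$ and a Nash germ $a'$ with the same $1$-jet as $a(\cdot,\widetilde\chi(\cdot))$ at $x$. Then put $\psi:=\Lambda\circ\tau(\widetilde\chi,a')$.
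\end{remark}

\section{Applications and examples}\label{s7}

\subsection{Nash models and inequalities}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $f_i$ be a row of $b$ generators of $I(Y_i)$. On $N_i\times{\rm GL}_{sb}(\R)$ define $g_i(y,C):=(f_i(y),0)C$. Let $k$ be the integer that Theorem \ref{thm3} attaches to these maps and $\nu$.

For $\mu$ large, Lemma \ref{chev} and Theorem \ref{thm4} give $\phi_j\circ\phi_i^{-1}=\Psi_\sigma$, where $\sigma$ is $\Ss^k$ and $f_j\circ\Psi$ is $f_i$ times a Nash matrix. Hence
$$
f_j\circ\phi_j=(f_i\circ\phi_i)A_{ij}\quad\text{on }U_i\cap U_j
$$
for some $\Ss^k$ matrices $A_{ij}$, and we take $A_{ii}$ to be the identity.

Let $\{\theta_j\}$ be an $\Ss^k$ partition of unity subordinate to the covering, and consider the row $e:=(\theta_j\cdot f_j\circ\phi_j)_j$ of length $sb$. Its zero set is $X$. On $\{\theta_i>0\}$ we have $e=(f_i\circ\phi_i)(\theta_jA_{ij})_j$. The last matrix has an invertible block, so it consists of the first $b$ rows of an invertible $\Ss^k$ matrix $C_i$. Thus the map $(x,C)\mapsto e(x)C$ on $M\times{\rm GL}_{sb}(\R)$ equals $g_i$ in the chart $(x,C)\mapsto(\phi_i(x),C_i(x)C)$.

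Let $\widetilde\gamma$ be given by Theorem \ref{thm3}, and write $\widetilde\gamma(x,1)=(\gamma(x),C(x))$. The map $\gamma$ is close to the identity, so it is a diffeomorphism. The row $(e\circ\gamma)C$ is Nash and has zero set $\gamma^{-1}(X)$. By Remark \ref{models}, this set is locally the inverse image of some $Y_i$ under a Nash germ with the same $1$-jet as $\phi_i\circ\gamma$. Such a germ is a diffeomorphism, so $\gamma^{-1}(X)$ is coherent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Apply Theorem \ref{thm4} to $E:=\bigoplus_j(g_j)$ and $F:=\bigoplus_j(g_j')$. The function $g_j'(\Psi(x,w))$ vanishes exactly when $g_j(x)=0$. Its sign is therefore constant on each segment contained in a fiber of $W\to M$. If $\widetilde\sigma$ is close to $\sigma$, the segment from $\sigma(x)$ to $\widetilde\sigma(x)$ is of this kind. Thus $g_j'\circ\phi$ and $g_j'\circ\Psi_{\widetilde\sigma}$ have the same sign everywhere.
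\end{proof}

\subsection{Necessity of the hypotheses}

\begin{example}[Coherence]
Let $X,Y\subset\R^3$ be the zero sets of
$$
Q:=x^2-zy^2,\qquad Q':=x^2-zy^2(y^2+(z+1)^2).
$$
For each $\mu\geq1$ the $\Ss^\mu$ diffeomorphism
$$
(x,y,z)\mapsto\Big(x,\ y\sqrt{y^2+(z+1)^2+\max\{0,-z\}^{\mu+1}},\ z\Big)
$$
of $\R^3$ maps $Y$ onto $X$. We claim: {\em $X$ and $Y$ are not Nash diffeomorphic.}

Take an analytic function around $X$ that vanishes on $X$. Expand it in $(x,y)$ along the $z$-axis and divide by $Q$. The remainder is $a+xb$, where $a$ and $b$ are series in $y$ whose coefficients are analytic in $z\in\R$. For $z>0$ the remainder vanishes on two distinct sheets, so $a=b=0$ there, hence everywhere. Thus the function is formally divisible by $Q$ at every point of the axis. The same holds for $Y$ and $Q'$.

A Nash diffeomorphism $Y\to X$ must preserve the negative $z$-axis, which is the set of points of local dimension $1$. By the previous paragraph it induces an isomorphism $\Ff_p/(Q)\cong\Ff_{p'}/(Q')$, where $p'=(0,0,-1)$ and $p$ is its image. The quadratic part of $Q$ at $p$ has rank $2$, whereas that of $Q'$ at $p'$ has rank $1$. This is a contradiction.
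\end{example}

\begin{example}[Transversality]
Take $E=0$ on $\R$ and $F=(y_1y_2)$ on $\R^2$. The $\Ss^\mu$ path $t\mapsto(\max\{t,0\}^{\mu+1},\max\{-t,0\}^{\mu+1})$ induces $E$. A Nash path that induces $E$ stays in one axis, so it cannot be close to this one.
\end{example}

\begin{example}[Dependence on the singularities]
Fix $j\geq2$ and $r>(j+1)(j+2)$. For small $b\in\R^r$ consider, in the strip $\{|x|<1\}\subset\R^2$, the coherent Nash curve
$$
X_b:=\bigcup_{i=1}^r\{y=ix+b_ix^j\}.
$$
Let $\beta$ be a compactly supported $\Ss^j$ function with small derivative and $\beta(i)=b_i$. The map $(x,y)\mapsto(x,y+x^j\beta(y/x))$, extended by the identity on $x=0$, is an $\Ss^{j-1}$ diffeomorphism of the strip that maps $X_0$ onto $X_b$.

A Nash diffeomorphism $X_0\to X_b$ extends to a diffeomorphism germ of the plane at the origin, whose $j$-jet determines $b$ semialgebraically. These jets depend on fewer than $r$ parameters. Hence $X_b$ is not Nash diffeomorphic to $X_0$ for generic $b$. No single $\mu$ works in Theorem \ref{thm1} for all plane curves.
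\end{example}

\end{document}
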